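\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Com}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\M}{{\mathcal M}}

\begin{document}

\title{A direct route to invertibility preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short, self-contained proof of the two theorems of Havlicek and
\v Semrl on bijections that preserve full rank or invertibility of differences.
It uses neither the fundamental theorem of geometry of matrices nor its
analogue for operators.
\end{abstract}

\section{Introduction}

Linear maps that preserve invertibility were described by Marcus and Purves
\cite{MaP} for complex matrices. Jafarian and Sourour \cite{JaS} described the
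surjective linear maps on the operators of a Banach space that preserve the
spectrum. For functionals on a Banach algebra, Kowalski and S\l odkowski
\cite{KoS} found that a spectral condition on differences can take the place of
linearity. In the same spirit, Havlicek and \v Semrl \cite{HaS} determined all
bijections of a matrix space, or of the operator algebra of a Hilbert space,
that preserve full rank, respectively invertibility, of differences in both
directions.

Their proof first shows that such a map preserves \emph{adjacency}, the relation
of differing by an element of rank one. For matrices, the conclusion is then
read off from Hua's fundamental theorem of geometry of matrices \cite{Hua,Wan}.
For operators, they apply a theorem of Petek and \v Semrl \cite{PeS} on adjacency
preservers and continuity results of Fillmore and Longstaff \cite{FiL}, and
finish with a power series argument on resolvents. Huang and Havlicek \cite{HuH}
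extended the first stage to a class of graphs of finite diameter. They too
depend on the fundamental theorem for the form of the map.

We show that this theory can be bypassed, and that one argument serves for both
matrices and operators. The hypothesis implies that lines with a rank one
direction are preserved, and this gives the form of the map on elements of rank
one. It then suffices to show that a preserver fixing these elements is the
identity. Here we return to the hypothesis instead of working with adjacency
alone: if all lines through $A$ are fixed pointwise, then so are all lines
through $A+X$, for every $X$ of full rank (every invertible $X$). Every element
is reached from $0$ in finitely many such steps. Apart from linear algebra and
basic Hilbert space theory, only the closed graph theorem is needed.

This propagation argument, Proposition \ref{rigid}, is the main new point. The
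other ingredients adapt known ideas, and all are proved below. Proposition
\ref{line} sharpens the adjacency test of \cite[Propositions 2.2 and 3.1]{HaS}
and borrows its choice of test operator. Recognizing an invertible operator by
its rank one perturbations is the idea of \cite[Lemma 3.3]{HaS}; see also
\cite{JaS} and \cite{Mol} for the linear setting. For matrices, property
\eqref{one} is a case of \cite[Lemma 2.2]{HuW}. Maximal sets of adjacent matrices
are Hua's tool (see \cite{Wan}), and Lemma \ref{aff} is the classical first step
towards the fundamental theorem of affine geometry. Our proof that the field
automorphism is continuous is a variant of an argument of Kakutani and Mackey
\cite{KaM}.

Here are the two theorems of \cite{HaS}. We write $M_{m,n}$ for the $m\times n$
matrices over a field $\FF$, and $A_\sigma$ for the result of applying an
automorphism $\sigma$ of $\FF$ to the entries of a matrix or vector $A$.

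\begin{theorem}\label{fin}
Suppose that $|\FF|\ge 3$ and $m\ge n\ge 2$. Let $\phi$ be a bijection of
$M_{m,n}$ such that $A-B$ has rank $n$ exactly when $\phi(A)-\phi(B)$ has rank
$n$. Then $\phi$ has the form
$$
A\mapsto TA_\sigma S+R,\qquad\mbox{or $m=n$ and $\phi$ has the form}\qquad
A\mapsto TA_\sigma^tS+R,
$$
where $T\in M_{m,m}$ and $S\in M_{n,n}$ are invertible, $R\in M_{m,n}$, and
$\sigma$ is an automorphism of $\FF$.
\end{theorem}

\begin{theorem}\label{infin}
Let $B(H)$ be the algebra of bounded operators on an infinite-dimensional complex
Hilbert space $H$, and take transposes with respect to any fixed orthonormal
basis. Let $\phi$ be a bijection of $B(H)$ such that $A-B$ is invertible exactly
when $\phi(A)-\phi(B)$ is invertible. Then $\phi$ sends $A$ to
$$
TAS+R,\qquad TA^tS+R,\qquad TA^*S+R,\qquad\mbox{or}\qquad T(A^t)^*S+R,
$$
with one formula valid for all $A$, where $R,S,T\in B(H)$ and $S,T$ are
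invertible.
\end{theorem}

We use a common notation. In the first setting, $\M=M_{m,n}$ acts from $V=\FF^n$
to $W=\FF^m$, and \emph{regular} means of rank $n$. In the second, $\FF=\Com$,
$\M=B(H)$, $V=W=H$, and \emph{regular} means invertible; vectors are identified
with their columns of coordinates in the fixed basis. Thus regular elements are
always injective. Elements that are not regular are called \emph{singular}. In
both settings $y^tv=\sum_i y_iv_i$ is a nondegenerate bilinear form, and the rank
one elements of $\M$ are the maps $xy^t:v\mapsto (y^tv)x$ with nonzero $x\in W$,
$y\in V$. A \emph{line} in $\M$ is a set $A+\FF xy^t$ with $x,y\ne0$. A
\emph{preserver} is a bijection of $\M$ satisfying the hypothesis of the relevant
theorem. Preservers form a group, which contains the translations and, when
$V=W$, the transposition.

Section 2 proves Theorem \ref{fin}. Section 3 checks that its auxiliary results
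hold for $B(H)$ and adds the continuity argument needed for Theorem \ref{infin}.

\section{The finite-dimensional case}

The first lemma collects what we need to know about regular elements. The three
propositions of this section are derived from it by arguments valid in both
settings.

\begin{lemma}\label{basic}
Let $\M=M_{m,n}$.
\begin{enumerate}
\item[(a)] If $X$ is regular, then $X-xy^t$ is singular if and only if $Xv=x$ and
$y^tv=1$ for some $v\in V$.
\item[(b)] An injective linear map into $W$, defined on a subspace of $V$ of
dimension at most two, extends to a regular element of $\M$.
\item[(c)] Every element of $\M$ is a finite sum of regular elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $X-xy^t$ is singular if and only if $Xv=(y^tv)x$ for some $v\neq0$. As
$X$ is injective, such a $v$ has $y^tv\ne0$, and rescaling gives (a). Part (b)
holds because $m\ge n$. For (c) it suffices to treat a rank one matrix $xy^t$.
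Choose $v\ne0$ with $y^tv=0$, and a regular $X$ with $Xv=x$. By (a), both terms of
$xy^t=X+(xy^t-X)$ are regular.
\end{proof}

If $X$ is regular, then by (a) $X-\lambda xy^t$ can be singular only if
$\lambda y^tv=1$, where $v$ is the unique vector with $Xv=x$. Hence
\begin{equation}\label{one}
\mbox{a line with a regular point has at most one singular point.}
\end{equation}

\begin{proposition}\label{line}
Three distinct elements $A,B,C\in\M$ lie on a line if and only if there is no
$X\in\M$ for which $X-C$ is regular while $X-A$ and $X-B$ are singular.
Consequently, a preserver maps every line onto a line.
\end{proposition}

\begin{proof}
If $A,B,C$ lie on a line, then so do $X-A$, $X-B$, $X-C$, and \eqref{one}
applies.

Conversely, suppose that there is no such $X$. After a translation, $C=0$ and
$A,B\ne0$. If $u,v$ are linearly independent, then $Au,Bv$ are dependent, for
otherwise (b) would give a regular $X$ with $Xu=Au$ and $Xv=Bv$. So whenever
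$Au\ne0$, the map $B$ sends the spanning set $V\setminus\FF u$ into $\FF Au$, and
the range of $B$ equals $\FF Au$. Therefore $A=xy^t$ and $B=xz^t$ for some nonzero
$x,y,z$. If $y,z$ were independent, we could choose $v$ with $y^tv=z^tv=1$ and
then a regular $X$ with $Xv=x=Av=Bv$, a contradiction. Thus $0,A,B$ lie on a line.

It follows that a preserver and its inverse take collinear triples to collinear
triples. Since a line has at least three points and is determined by any two of
them, the last assertion follows.
\end{proof}

\begin{lemma}\label{aff}
Let $g$ be a bijection between $\FF$-vector spaces of dimension at least two. If
$g(0)=0$ and $g$ maps every affine line onto an affine line, then $g$ is additive.
\end{lemma}

\begin{proof}
We have $g(\FF x)=\FF g(x)$ for all $x$. Let $x,y$ be independent, so that
$g(x),g(y)$ are independent too. For a scalar $\lambda\ne0,1$, the point $x+y$ is
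on the line joining $\lambda^{-1}x$ and $(1-\lambda)^{-1}y$. Hence
$g(x+y)=\alpha g(x)+\beta g(y)$ for some $\alpha,\beta\in\FF$. The line through
$y$ and $x+y$ misses $\FF x$, so the line through $g(y)$ and $g(x+y)$ misses
$\FF g(x)$. This forces $\beta=1$, and symmetrically $\alpha=1$. If $x,y$ are
nonzero and dependent, take $z\notin\FF x$. Then
$$
g(x+y)+g(z)=g(x+y+z)=g(x)+g(y+z)=g(x)+g(y)+g(z). \qedhere
$$
\end{proof}

An additive map $P$ is called \emph{$\sigma$-semilinear} if
$P(\lambda x)=\sigma(\lambda)Px$ for all $\lambda$ and $x$.

\begin{proposition}\label{rankone}
Let $\phi$ be a preserver with $\phi(0)=0$. Either $\phi$ itself or, in case
$V=W$, the preserver $A\mapsto\phi(A)^t$ acts on elements of rank at most one by
$$
xy^t\mapsto (Px)(Qy)^t,
$$
where $P:W\to W$ and $Q:V\to V$ are $\sigma$-semilinear bijections for one
automorphism $\sigma$ of $\FF$.
\end{proposition}

\begin{proof}
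By Proposition \ref{line}, $\phi$ preserves adjacency in both directions. So it
permutes the maximal sets of pairwise adjacent elements containing $0$. Two rank
one elements $xy^t$ and $uv^t$ can be adjacent only if $x,u$ are dependent or
$y,v$ are dependent. Hence these maximal sets form the two families
$$
xV^t=\{xy^t:y\in V\}\quad(x\ne0),\qquad Wy^t=\{xy^t:x\in W\}\quad(y\ne0).
$$
Indeed, if two nonzero members of such a set have different ranges, they lie in
one $Wy^t$. So does every other nonzero member, as its range differs from one of
those two. Two distinct maximal sets belong to the same family exactly when they
meet only in $0$. Therefore $\phi$ preserves both families or interchanges them.

Suppose that it preserves them. For each $y\ne0$ there are then $y'\ne0$ and a
bijection $P_y$ of $W$ with $\phi(xy^t)=(P_yx)(y')^t$ for all $x$. By Proposition
\ref{line} and Lemma \ref{aff}, $P_y$ is additive. Put $P=P_{y_0}$ for a fixed
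$y_0\ne0$, and let $y\ne0$. For $x\ne0$, the images of $xy^t$ and $xy_0^t$ have
the same range, so $P_yx=c(x)Px$ with $c(x)\in\FF$. If $Px,Pu$ are independent,
additivity gives $c(x)=c(x+u)=c(u)$. If they are dependent, compare both with a
third vector. Thus $c$ is constant. Setting $Qy=cy'$ and $Q0=0$, we get
$$
\phi(xy^t)=(Px)(Qy)^t,\qquad x\in W,\ y\in V.
$$
For $x\ne0$, $\phi$ maps $xV^t$ onto $(Px)V^t$. So $Q$ is a bijection, and it is
additive by Lemma \ref{aff}. Next, for nonzero $x,y$ the identity
$(\lambda x)y^t=x(\lambda y)^t$ yields
$$
P(\lambda x)=\sigma(\lambda)Px,\qquad Q(\lambda y)=\sigma(\lambda)Qy
$$
with a common scalar $\sigma(\lambda)$. It is independent of $y$ by the first
equation and of $x$ by the second. The first equation also shows that $\sigma$ is
additive and multiplicative, and that it is bijective, since $P$ maps $\FF x$
bijectively onto $\FF Px$.

If $\phi$ interchanges the families, the same argument applies to
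$A\mapsto\phi(A)^t$ and gives semilinear bijections $P:W\to V$ and $Q:V\to W$. In
the matrix setting this forces $m=n$.
\end{proof}

We now pass from rank one to all of $\M$.

\begin{proposition}\label{rigid}
A preserver $\phi$ that fixes every element of rank at most one is the identity.
\end{proposition}

\begin{proof}
Call $A\in\M$ \emph{good} if $\phi$ fixes every point of every line through $A$.
The hypothesis says that $0$ is good.

We first show that $\phi$ fixes each regular $X$. Note that $\phi(X)$ is regular.
Let $v\ne0$ and $x=Xv$. Whenever $y^tv=1$, the element $X-xy^t$ is singular, and
hence so is $\phi(X)-xy^t$. By (a), there is $v'$ with $\phi(X)v'=x$ and
$y^tv'=1$. Since $\phi(X)$ is injective, $v'$ does not depend on $y$. The vectors
$y$ with $y^tv=1$ span $V$, so $v'=v$. Thus $\phi(X)v=Xv$.

Now take a line through a regular $X$. By \eqref{one}, $\phi$ fixes all its
points with at most one exception. At least two of them are therefore fixed, so
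$\phi$ maps the line onto itself, and there is no exception. Hence every regular
$X$ is good.

If $A$ is good, this conclusion applies to the preserver $Z\mapsto\phi(A+Z)-A$
and shows that $A+X$ is good for every regular $X$. By (c), every element of $\M$
is good, and in particular fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
Subtract $\phi(0)$ and, if Proposition \ref{rankone} requires it, compose with the
transposition. Then $\phi(xy^t)=(Px)(Qy)^t$. By semilinearity, $Px=Tx_\sigma$ and
$Qy=S^ty_\sigma$ for invertible matrices $T$ and $S$. The preserver
$\theta(A)=TA_\sigma S$ agrees with $\phi$ on matrices of rank at most one.
Proposition \ref{rigid}, applied to $\theta^{-1}\circ\phi$, gives $\phi=\theta$.
Undoing the normalizations yields the two stated forms.
\end{proof}

The rank of $A-B$ is the length of a shortest chain of adjacent matrices from $A$
to $B$. A bijection preserving adjacency in both directions is thus a preserver,
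so this section also proves Hua's theorem for fields with at least three
elements.

\section{The infinite-dimensional case}

\begin{lemma}\label{basicH}
Statements {\rm (a)}, {\rm (b)} and {\rm (c)} of Lemma \ref{basic} hold for
$\M=B(H)$.
\end{lemma}

\begin{proof}
For (a), write $X-xy^t=X(I-vy^t)$ with $v=X^{-1}x$. The factor $I-vy^t$
annihilates $v$ if $y^tv=1$, and otherwise has the inverse
$I+(1-y^tv)^{-1}vy^t$. For (b), extend the given map by a unitary between the
orthogonal complements of its domain and its range. For (c), write
$A=(A-\lambda I)+\lambda I$ with $\lambda>\|A\|$.
\end{proof}

Propositions \ref{line}, \ref{rankone} and \ref{rigid} therefore hold for $B(H)$,
with the same proofs. What remains is the continuity of $\sigma$, $P$ and $Q$.

\begin{proof}[Proof of Theorem \ref{infin}]
As before, we may assume that $\phi(0)=0$ and $\phi(xy^t)=(Px)(Qy)^t$, with $P$
and $Q$ $\sigma$-semilinear bijections of $H$. Let $X$ be invertible. By (a),
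$y^tX^{-1}x=1$ if and only if $(Qy)^t\phi(X)^{-1}Px=1$. For fixed $y$, both
$y^tX^{-1}x$ and $\sigma^{-1}((Qy)^t\phi(X)^{-1}Px)$ are linear functionals of
$x$, and a linear functional is determined by the set where it equals $1$. Hence
\begin{equation}\label{pair}
(Qy)^t\phi(X)^{-1}Px=\sigma(y^tX^{-1}x),\qquad x,y\in H.
\end{equation}

Suppose that $\sigma$ is unbounded on the disc $|\lambda-2|\le1$. Take distinct
vectors $e_1,e_2,\ldots$ from the fixed basis, and points $\lambda_k$ of the disc
with $|\sigma(\lambda_k)|>k\|Pe_k\|\,\|Qe_k\|$. Let $X$ be the invertible diagonal
operator that sends each $e_k$ to $\lambda_k^{-1}e_k$ and fixes the other basis
vectors. Then \eqref{pair} with $x=y=e_k$ gives $\|\phi(X)^{-1}\|>k$ for every
$k$, which is absurd. So the additive map $\sigma$ is bounded on a disc, and
therefore continuous. It fixes the rationals, hence the reals, and
$\sigma(i)=\pm i$. Thus $\sigma$ is the identity or complex conjugation.

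We can now write $Px=Tx_\sigma$ and $Qy=Uy_\sigma$, where $T$ and $U$ are linear
bijections of $H$. For $X=I$, equation \eqref{pair} becomes
$$
(Uy)^t\phi(I)^{-1}Tx=y^tx,\qquad x,y\in H.
$$
If $x_k\to0$ and $Tx_k\to z$, it follows that $(Uy)^t\phi(I)^{-1}z=0$ for all $y$,
so $z=0$. By the closed graph theorem $T$ is bounded and invertible in $B(H)$, and
the same argument applies to $U$. The preserver $A\mapsto TA_\sigma U^t$ agrees
with $\phi$ on operators of rank at most one, so it equals $\phi$ by Proposition
\ref{rigid}. Finally, $A_\sigma$ is $A$ or $(A^t)^*$, and its transpose is $A^t$
or $A^*$. Undoing the normalizations yields the four stated forms.
\end{proof}

\end{document}
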